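\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ot}[1]{\widetilde{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dpi}{d\widetilde\pi}
\newcommand{\drho}{d\widetilde\rho}
\newcommand{\pil}{d\pi_\lambda}
\newcommand{\rol}{d\rho_\lambda}
\newcommand{\even}{\mathrm{even}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\hSB}{\widehat{\mathrm{SB}}}
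\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[The super Segal-Bargmann transform by first-order operators]
{The super Segal-Bargmann transform and the metaplectic Lie supergroup:
a proof by first-order operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Claerebout's main theorems on the metaplectic Lie
supergroup $\Mp(2m|2n,2n)$: the super Segal-Bargmann transforms intertwine
the Schr\"odinger and Fock models, these transforms and the folding maps are
superunitary, and all four models are superunitary representations. The proof
works with first-order operators and vacuum vectors. It needs no formula for
the Bessel operators and no earlier result on representations of Lie
supergroups.
\end{abstract}

\maketitle
\tableofcontents

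\section{Introduction}

\subsection{The classical setting}
The metaplectic representation of $\Mp(2m,\R)$ can be realised on $L^2(\R^m)$
or on the Fock space $\mc F(\C^m)$. The Segal-Bargmann transform is a unitary
equivalence between the two. Its kernel is the solution of two first-order
systems, which say that the creation and annihilation operators become $z_i$
and $\partial/\partial z_i$; see \cite{Ba} and \cite[Section 6]{Ha}. The even
functions carry a minimal representation. Hilgert, Kobayashi, M\"ollers and
{\O}rsted \cite{HKMO} realise it on symmetric matrices of rank one, using
Bessel operators, and relate the two pictures by the folding map
$x\mapsto(x_ix_j)_{i,j}$.

\subsection{Minimal representations of the metaplectic Lie supergroup}
Claerebout \cite{Cl} extended all of this to $\Mp(2m|2n,2n)$, following the
programme of \cite{BCl}. There are two metaplectic models, two minimal models,
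and four maps between them:
\begin{equation}\label{Eq_square}
\begin{CD}
L^2(\mc O_\R) @>{\psi_\R}>> L^2_\even(\R^{m|2n}) @. \ \subseteq L^2(\R^{m|2n})\\
@V{\hSB}VV @VV{\SB}V @.\\
\mc F(\mc O_\C) @>{\psi_\C}>> \mc F_\even(\C^{m|2n}) @. \ \subseteq \mc F(\C^{m|2n}).
\end{CD}
\end{equation}
The proof in \cite{Cl} computes the Bessel operators in coordinates and pushes
them through the folding map. It checks the intertwining property on four
families of second-order operators and expands a Gaussian Berezin integral.
Integrability is then imported from de Goursac and Michel
\cite[Theorem 7.13]{dGM}. We know of no other proof of the full result.

\subsection{Relation to other works}
The theorems and the objects in them are Claerebout's. Our contribution is a
shorter proof, assembled from known ideas. The first-order treatment of the
kernel is Bargmann's \cite{Ba}. The realisation of orthosymplectic Lie
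superalgebras by quadratic operators goes back to Howe \cite{Ho} and Nishiyama
\cite{Ni}. Barbier and Coulembier \cite{BCo} obtained the Bessel operators from
a parabolic Verma module, which is the only description of them we use. The
induction in Lemma \ref{Lem_Fischer} is the one that identifies the Fock and
Fischer products in \cite{HKMO} and \cite{Cl}. The group action, a product of
the metaplectic and spin representations, appears in \cite{HPZ} and \cite{dGM}.
Kapranov \cite{Ka} also checks equivariance of a super integral transform on
first-order generators, for a different transform and the metaplectic cover of
$\mathrm{OSp}(1|2)$.

\subsection{Superunitarity}
As in \cite{Cl}, Hilbert superspaces and superunitary representations are
understood in the sense of \cite{dGM}, which allows indefinite forms. We take
only the definitions from there, and recall them where they are needed.

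\subsection{Main results}
We prove the three main theorems of \cite{Cl}, for all $m,n\in\N$.
\begin{itemize}
\item Theorem \ref{Th_intertwining}: $\SB$ and $\hSB$ intertwine the
Schr\"odinger and Fock models.
\item Theorem \ref{Th_superunitary}: $\SB\colon L^2(\R^{m|2n})\to\mc F(\C^{m|2n})$
and all maps in \eqref{Eq_square} are superunitary isomorphisms.
\item Theorem \ref{Th_SUR}: the four models are superunitary representations
of $\Mp(2m|2n,2n)$.
\end{itemize}
Three observations replace the calculations listed above.
\begin{enumerate}
\item A map out of a Verma module is determined by the image of $1$. So the
folding map intertwines, whatever the Bessel operators look like.
\item The Cayley transform is the restriction of an automorphism $\sigma$ of
the Weyl superalgebra, and two derivatives of the kernel show that $\SB$
implements $\sigma$. Intertwining, the image of the Gaussian, bijectivity and
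preservation of the forms all follow from this.
\item Covariance under the group need only be checked on first-order
operators, where the even and odd variables separate.
\end{enumerate}
The analytic input is classical and concerns only $\R^m$: completeness of the
Hermite functions, and the Shale-Weil representation (Theorem
\ref{Th_classical}), which already enters the definition of the group action
in \cite{Cl}. No result of \cite{Cl} is used. Its further results, on
decompositions, the Joseph ideal and the Gelfand-Kirillov dimension, are not
treated here.

\subsection{Structure of the paper}
Section \ref{S_prelim} introduces the algebras and the supergroup. Section
\ref{S_models} constructs the models and the folding maps, and Section
\ref{S_forms} their forms. Section \ref{S_SB} deals with the Segal-Bargmann
transform, and Section \ref{S_group} with the passage to the supergroup.

\subsection{Notations and conventions}
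Our normalisations are those of \cite{Cl}. The imaginary unit is $\imath$,
parity is written $|\cdot|$, and $[\cdot\,,\cdot]$ is the supercommutator.
Formulas with signs are stated for homogeneous elements. The indices $i,j,k,l$
run from $1$ to $m+2n$, with $|i|=0$ for $i\le m$ and $|i|=1$ otherwise.
Functions are complex valued, $\bar f$ is obtained by conjugating the
coefficients of $f$, and sesquilinear forms are antilinear in the second
argument. The subscript ``even'' means invariance under $x\mapsto-x$ in all
$m+2n$ variables. It does not refer to parity.

\section{Preliminaries}\label{S_prelim}

\subsection{The Weyl superalgebra}
Let $x_i$ be supercommuting variables of parity $|i|$, and let $\Lambda$ be the
Grassmann algebra on the odd ones. Put
\[
\mc P=\C[x_1,\dots,x_m]\otimes\Lambda,\quad
\mc S=\mc S(\R^m)\otimes\Lambda,\quad
L^2(\R^{m|2n})=L^2(\R^m)\otimes\Lambda,
\]
where $\mc S(\R^m)$ is the Schwartz space. Let
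$(\beta_{ij})=I_m\oplus\left(\begin{smallmatrix}0&-I_n\\I_n&0\end{smallmatrix}\right)$,
with inverse $(\beta^{ij})$. With $z$ a second set of such variables, define
\begin{gather*}
x^j=\sum_i x_i\beta^{ij},\qquad
\partial_i=\sum_j\beta_{ij}\frac{\partial}{\partial x_j},\qquad
z\bullet x=\sum_i z^ix_i,\\
R^2=x\bullet x,\qquad \Delta=\sum_{i,j}\beta^{ij}\partial_i\partial_j .
\end{gather*}
Since $\beta_{ij}=(-1)^{|i||j|}\beta_{ji}$, we have $z\bullet x=x\bullet z$,
$\partial_i(z\bullet x)=z_i$, $\partial_i(x^j)=\delta_{ij}$ and
\begin{equation}\label{Eq_basic}
[\partial_i,x_j]=\beta_{ij},\qquad [\partial_i,R^2]=2x_i,\qquad
[\Delta,x_i]=2\partial_i .
\end{equation}
The \textbf{Weyl superalgebra} $\mc A$ is generated by the $x_i$ and the
$\partial_i$. It is also generated by the creation and annihilation operators
\[
a_i^+=x_i-\tfrac12\partial_i,\qquad a_i^-=x_i+\tfrac12\partial_i .
\]
We let $\mc A$ act on functions of $z$ by renaming the variables, and write
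$\partial_i^x$, $R_z^2$ and so on when the variable matters.

The integral $\int f\,dx$ over $\R^{m|2n}$ is $\pi^{-n}$ times the Lebesgue
integral of the coefficient of $x_{m+1}\cdots x_{m+2n}$ in $f$. It is an even
functional, and $\int\partial_if\,dx=0$ for $f\in\mc S$. Put
\[
\varphi=\exp(-R^2),\qquad \omega=\int\varphi^2\,dx .
\]
Then $a_i^-\varphi=0$. The number $\omega$ is real and nonzero, because the
factor of $\varphi^2$ in $\Lambda$ is $\prod_{r=1}^n(1-4x_{m+r}x_{m+n+r})$.

\subsection{The orthosymplectic Lie superalgebra}
Let $V=\R^{2m|4n}$ have basis vectors $e_{\ot i},e_{\ul i}$ of parity $|i|$.
Give it the skew-supersymmetric form $\Omega$ with
$\Omega(e_{\ul i},e_{\ot j})=\beta_{ij}=-\Omega(e_{\ot i},e_{\ul j})$ and all
other pairings zero. Let $\g=\mathfrak{spo}(V,\Omega)$. The formula
\[
U(v,w)u=\Omega(w,u)v+(-1)^{|v||w|}\Omega(v,u)w
\]
is the standard equivariant isomorphism from the supersymmetric square of $V$
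onto $\g$. Write $U_{ab}=U(e_a,e_b)$. There is a $3$-grading
$\g=\g_-\oplus\g_0\oplus\g_+$, whose summands are spanned, in this order, by
\[
\ell^-_{ij}=-U_{\ul i\,\ul j},\qquad U_{\ot i\,\ul j},\qquad
\ell^+_{ij}=U_{\ot i\,\ot j}.
\]
Put $e^\pm=\frac12\sum_{i,j}\beta^{ij}\ell_{ij}^\pm$. The \textbf{Cayley
transform} is the automorphism
$c=\exp(\frac{\imath}{2}\ad e^-)\exp(\imath\ad e^+)$ of $\g_\C$.
Representations of $\g$ are extended complex linearly to $\g_\C$.

\begin{Rem}
This is the Tits-Kantor-Koecher grading used in \cite{Cl}. The Jordan
superalgebra $J=JOSP(m|2n)$ is spanned by the matrices
$\ell_{ij}\colon e_k\mapsto\beta_{jk}e_i+(-1)^{|i||j|}\beta_{ik}e_j$. For
$a\in J$, in block form with respect to $(e_{\ot i}),(e_{\ul i})$,
\[
a^+=\begin{pmatrix}0&-a\\0&0\end{pmatrix},\qquad
a^-=\begin{pmatrix}0&0\\-a&0\end{pmatrix},\qquad
2L_a=\begin{pmatrix}a&0\\0&-a\end{pmatrix}.
\]
Block multiplication gives $[L_a,b^\pm]=\pm(a\cdot b)^\pm$ and
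$[a^+,b^-]=2L_{a\cdot b}+2[L_a,L_b]$. We will not need the Jordan product.
\end{Rem}

\subsection{The metaplectic Lie supergroup}
The form $\Omega$ is symplectic on $V_{\bar0}$, and symmetric of signature
$(2n,2n)$ on $V_{\bar1}$. The Lie supergroup $\Mp(2m|2n,2n)$ is the pair
$(G_0,\g)$, where
\[
G_0=\Mp(2m,\R)\times\Spin^\circ(2n,2n)
\]
and $\Spin^\circ$ is the identity component of the spin group. The group $G_0$
is connected. It acts on $V$ through the two covering maps, and on $\g$ by
$\Ad(g)U(v,w)=U(gv,gw)$.

\section{The metaplectic and minimal representations}\label{S_models}

\subsection{The realisations $\dpi$ and $\drho$}
Define a linear map $\xi\colon V\to\mc A$ by $\xi(e_{\ot i})=\partial_i$ and
$\xi(e_{\ul i})=-2\imath x_i$. Then $[\xi(v),\xi(w)]=2\imath\,\Omega(v,w)$. Set
\begin{equation}\label{Eq_quadratic}
\dpi(U(v,w))=\frac1{4\imath}\bigl(\xi(v)\xi(w)+(-1)^{|v||w|}\xi(w)\xi(v)\bigr),
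\qquad \drho=\dpi\circ c .
\end{equation}
In coordinates,
\begin{equation}\label{Eq_coordinates}
\begin{gathered}
\dpi(\ell_{ij}^-)=-2\imath x_ix_j,\qquad
\dpi(\ell_{ij}^+)=-\tfrac{\imath}{2}\partial_i\partial_j,\\
\dpi(U_{\ot i\,\ul j})=-\tfrac12\beta_{ij}-(-1)^{|i||j|}x_j\partial_i .
\end{gathered}
\end{equation}

\begin{lemma}\label{Lem_Cayley}
The map $\dpi\colon\g\to\mc A$ is a Lie superalgebra morphism. Moreover
$\drho=\sigma\circ\dpi$, where $\sigma$ is the automorphism of $\mc A$ with
$\sigma(a_i^+)=x_i$ and $\sigma(a_i^-)=\partial_i$.
\end{lemma}

\begin{proof}
The Leibniz rule gives $[\xi(v)\xi(w),\xi(u)]=2\imath\,\xi(U(v,w)u)$. Hence
$[\dpi(X),\xi(u)]=\xi(Xu)$ for $X\in\g$. So $\ad\dpi(X)$ acts on the right-hand
side of \eqref{Eq_quadratic} by applying $X$ to $v$ and to $w$, which is how
$\ad X$ acts on $U(v,w)$. This proves the first claim.

By \eqref{Eq_coordinates}, $\dpi(\frac{\imath}{2}e^-)=\frac12R^2$ and
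$\dpi(\imath e^+)=\frac14\Delta$. Thus $\dpi\circ c=\sigma\circ\dpi$ for
$\sigma=\exp(\frac12\ad R^2)\exp(\frac14\ad\Delta)$. By \eqref{Eq_basic},
$\exp(\frac14\ad\Delta)$ sends $a_i^+$ to $x_i$ and $a_i^-$ to
$x_i+\partial_i$, and $\exp(\frac12\ad R^2)$ sends these to $x_i$ and
$\partial_i$.
\end{proof}

\begin{Def}
The \textbf{metaplectic Schr\"odinger model} is $\ot W=\mc P\varphi$ with the
action $\dpi$. The \textbf{metaplectic Fock model} is $\ot F=\mc P$, in the
variables $z$, with the action $\drho$. They have the submodules
$\ot W_e=\mc P_\even\,\varphi$ and $\ot F_e=\mc P_\even$.
\end{Def}

In \cite{Cl} these are introduced as the modules generated by
$\varphi,x_1\varphi$ and by $1,z_1$. The spaces are the same, because $1$ and
$\dpi(\g_\C)=\drho(\g_\C)$ generate all elements of even degree in $\mc A$.

\subsection{The realisations $\pil$ and $\rol$, and the folding maps}
By \eqref{Eq_coordinates}, $\g_0$ acts on the constant function $1$ through
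the character $\lambda(U_{\ot i\,\ul j})=-\frac12\beta_{ij}$. This is the
character with parameter $-\frac12$ in \cite{Cl}. Let $\mc P(J)$ be the
superpolynomial algebra in variables $\ell_{ij}=(-1)^{|i||j|}\ell_{ji}$ of
parity $|i|+|j|$. It is a copy of the enveloping algebra of $\g_{-,\C}$. The
representation $\pil$ on $\mc P(J)$ is the parabolic Verma module determined by
\begin{equation}\label{Eq_Verma}
\pil(\ell_{ij}^-)=-2\imath\ell_{ij},\qquad \pil(\g_+)1=0,\qquad
\pil(X)1=\lambda(X)\quad(X\in\g_0).
\end{equation}
Here $\g_-,\g_0,\g_+$ act by differential operators with polynomial
coefficients, homogeneous of degree $1,0,-1$. The \textbf{Bessel operators} are
$\mc B_\lambda(\ell_{ij})=2\imath\,\pil(\ell_{ij}^+)$; this is how they are
introduced in \cite[Sections 3 and 4]{BCo}, up to rescaling the variables. Put
$\rol=\pil\circ c$ and $2e=\sum_{i,j}\beta^{ij}\ell_{ij}\in\mc P(J)$. Let
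$\mc I_\lambda$ be the ideal generated by all
$\ell_{ij}\ell_{kl}-(-1)^{|j||k|}\ell_{ik}\ell_{jl}$.

\begin{Prop}\label{Prop_folding}
The algebra morphism $\psi\colon\mc P(J)\to\mc P_\even$,
$\ell_{ij}\mapsto x_ix_j$, is surjective with kernel $\mc I_\lambda$, and
\begin{equation}\label{Eq_folding}
\psi(\pil(X)p)=\dpi(X)\psi(p)\qquad(X\in\g_\C,\ p\in\mc P(J)).
\end{equation}
\end{Prop}

\begin{proof}
Clearly $\psi(\mc I_\lambda)=0$. Modulo $\mc I_\lambda$, exchanging neighbouring
indices $i,j$ in $\ell_{i_1i_2}\cdots\ell_{i_{2r-1}i_{2r}}$ multiplies it by
$(-1)^{|i||j|}$. So
$x_{i_1}\cdots x_{i_{2r}}\mapsto\ell_{i_1i_2}\cdots\ell_{i_{2r-1}i_{2r}}$ is a
well-defined inverse of $\psi$ modulo $\mc I_\lambda$.

By \eqref{Eq_coordinates} and \eqref{Eq_Verma}, identity \eqref{Eq_folding}
holds if $X\in\g_-$, and it holds if $p=1$. Suppose it holds for some $p$ and
all $X$, and let $Y\in\g_-$. Both representations satisfy
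$XY=[X,Y]+(-1)^{|X||Y|}YX$, so it holds for $\pil(Y)p$ and all $X$. Induction
on the degree finishes the proof.
\end{proof}

Since all operators involved are sums of homogeneous ones, \eqref{Eq_folding}
extends to power series. It therefore holds on $\mc P(J)\exp(-2e)$, where
$\psi(p\exp(-2e))=\psi(p)\varphi$. The kernels $\mc I_\lambda$ and
$\mc I_\lambda\exp(-2e)$ are thus submodules.

\begin{Def}
The \textbf{minimal Fock model} is $F_\lambda=\mc P(J)/\mc I_\lambda$ with the
action $\rol$. The \textbf{minimal Schr\"odinger model} is
$W_\lambda=(\mc P(J)/\mc I_\lambda)\exp(-2e)$ with the action $\pil$; it is
generated by $\exp(-2e)$.
\end{Def}

By Proposition \ref{Prop_folding}, $\psi$ induces $\g$-module isomorphisms
\begin{equation}\label{Eq_foldings}
\psi_\R\colon W_\lambda\to\ot W_e,\qquad \psi_\C\colon F_\lambda\to\ot F_e,
\end{equation}
the \textbf{folding isomorphisms}.

\section{Super-inner products}\label{S_forms}

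\subsection{The Schr\"odinger models}
On $L^2(\R^{m|2n})$ and on $W_\lambda$ we use
\[
\ip{f,g}_W=\frac1\omega\int f\bar g\,dx,\qquad
\ip{f,g}_{\mc O}=\ip{\psi_\R f,\psi_\R g}_W .
\]
The form $\ip{\cdot\,,\cdot}_W$ is continuous and even. It is superhermitian,
that is, $\ol{\ip{f,g}}_W=(-1)^{|f||g|}\ip{g,f}_W$. For $f,g\in\mc S$,
integration by parts gives
\begin{equation}\label{Eq_adjoint}
\ip{x_if,g}_W=(-1)^{|i||f|}\ip{f,x_ig}_W,\qquad
\ip{\partial_if,g}_W=-(-1)^{|i||f|}\ip{f,\partial_ig}_W .
\end{equation}
An operator $A$ is \textbf{skew-supersymmetric} if
$\ip{Af,g}=-(-1)^{|A||f|}\ip{f,Ag}$.

\begin{lemma}\label{Lem_skew}
For every $X\in\g$, the operator $\dpi(X)$ is skew-supersymmetric on $\mc S$.
\end{lemma}

\begin{proof}
By \eqref{Eq_adjoint}, each $\xi(v)$ is skew-supersymmetric. Applying this
twice, $B=\xi(v)\xi(w)+(-1)^{|v||w|}\xi(w)\xi(v)$ satisfies
$\ip{Bf,g}_W=(-1)^{|B||f|}\ip{f,Bg}_W$. The factor $1/(4\imath)$ in
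\eqref{Eq_quadratic} supplies the minus sign.
\end{proof}

\subsection{The Fock models}
The \textbf{Fischer product} on $\ot F$ and the \textbf{Bessel-Fischer product}
on $\mc P(J)$ are
\[
\ip{p,q}_{\mc F}=(p(\partial)\bar q)(0),\qquad
\ip{p,q}_{\mc B}=(p(\mc B_\lambda)\bar q)(0),
\]
where $\partial_i$ is substituted for $z_i$, and $\mc B_\lambda(\ell_{ij})$ for
$\ell_{ij}$. By \eqref{Eq_folding},
$\psi\circ\mc B_\lambda(\ell_{ij})=\partial_i\partial_j\circ\psi$. Also $\psi$
respects conjugation and constant terms. Hence
\begin{equation}\label{Eq_BF}
\ip{p,q}_{\mc B}=\ip{\psi p,\psi q}_{\mc F},
\end{equation}
and $\ip{\cdot\,,\cdot}_{\mc B}$ descends to $F_\lambda$.

\begin{lemma}\label{Lem_Fischer}
The Fischer product is the only sesquilinear form $b$ on $\ot F$ with
\[
b(1,q)=\ol{q(0)},\qquad b(z_ip,q)=(-1)^{|i||p|}b(p,\partial_iq).
\]
\end{lemma}

\begin{proof}
It has both properties, since
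$\partial_i\,p(\partial)=(-1)^{|i||p|}p(\partial)\,\partial_i$. They determine
$b(p,q)$ by induction on the degree of $p$.
\end{proof}

The \textbf{Fock product} is
$\ip{p,q}_F=\gamma^{-1}\int E\,p(z)\bar q(\bar z)\,dz$, where
$E=\exp(-z\bullet\bar z)$ and $\gamma=\int E\,dz$. The integral is the Lebesgue
integral over $\C^m$ of the top coefficient in the $4n$ independent odd
variables $z_i,\bar z_i$. As for $\omega$, we have $\gamma\neq0$.

\begin{Cor}\label{Cor_Fock}
The Fock and Fischer products are equal.
\end{Cor}

\begin{proof}
Integrating by parts with $\bar z_iE=-\partial_i^zE$ shows that $\ip{1,q}_F=0$
for every nonconstant monomial $q$. Doing so with $z_iE=-\partial_i^{\bar z}E$
gives the second property in Lemma \ref{Lem_Fischer}.
\end{proof}

\section{The Segal-Bargmann transform}\label{S_SB}

\subsection{Definition and properties}

\begin{Def}
The \textbf{Segal-Bargmann transform} of $f\in L^2(\R^{m|2n})$ is the entire
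superfunction
\[
(\SB f)(z)=\frac1\omega\int K(z,x)f(x)\,dx,\qquad
K(z,x)=\exp\bigl(-\tfrac12R_z^2+2\,z\bullet x-R_x^2\bigr).
\]
\end{Def}

The Gaussian decay of $K$, locally uniform in $z$, justifies differentiation
under the integral sign. Since $K(0,x)=\varphi$ and $\omega$ is real,
\begin{equation}\label{Eq_origin}
\ol{(\SB f)(0)}=\ip{\varphi,f}_W .
\end{equation}

\begin{Prop}\label{Prop_key}
For all $A\in\mc A$ and $f\in\mc S$ we have $\SB(Af)=\sigma(A)\,\SB f$.
\end{Prop}

\begin{proof}
We have $\partial_i^xK=(2z_i-2x_i)K$ and $\partial_i^zK=(2x_i-z_i)K$. With
$a_i^\pm$ acting in $x$, this says
\[
a_i^-K=z_iK,\qquad a_i^+K=\partial_i^zK .
\]
As $K$ has even parity, integration by parts gives
$\int K\,(a_i^\pm f)\,dx=\int(a_i^\mp K)f\,dx$. Hence
$\SB(a_i^+f)=z_i\,\SB f$ and $\SB(a_i^-f)=\partial_i\,\SB f$. The $a_i^\pm$
preserve $\mc S$ and generate $\mc A$.
\end{proof}

\begin{theorem}[Intertwining property]\label{Th_intertwining}
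The transform $\SB$ maps $\ot W$ bijectively onto $\ot F$, and $\ot W_e$ onto
$\ot F_e$. So $\hSB=\psi_\C^{-1}\circ\SB\circ\psi_\R$ is a bijection
$W_\lambda\to F_\lambda$. For all $X\in\g_\C$,
\[
\SB\circ\dpi(X)=\drho(X)\circ\SB\ \text{ on }\mc S,\qquad
\hSB\circ\pil(X)=\rol(X)\circ\hSB\ \text{ on }W_\lambda .
\]
Moreover $\ip{\SB f,\SB g}_F=\ip{f,g}_W$ for all $f,g\in\ot W$.
\end{theorem}

\begin{proof}
The first identity is Proposition \ref{Prop_key} with $A=\dpi(X)$, by Lemma
\ref{Lem_Cayley}.

Since $a_i^-\varphi=0$, all derivatives of $\SB\varphi$ vanish. By
\eqref{Eq_origin}, $\SB\varphi=1$. For $p\in\ot F$ put
$Hp=\sigma^{-1}(p)\varphi=p(a^+)\varphi$. Proposition \ref{Prop_key} gives
$\SB(Hp)=p$. For any polynomial $r$ we have
$a_i^+(r\varphi)=(2x_ir-\frac12\partial_ir)\varphi$. So if $p$ is homogeneous
of degree $d$, then $Hp/\varphi$ is $p(2x)$ plus terms of degree
$d-2,d-4,\dots$. Hence $H$ maps $\ot F$ onto $\ot W$ and $\ot F_e$ onto
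$\ot W_e$, and it is the inverse of $\SB$. The claims about $\hSB$ now follow
from \eqref{Eq_foldings}.

Finally, let $b(p,q)=\ip{Hp,Hq}_W$. By \eqref{Eq_origin},
$b(1,q)=\ol{q(0)}$. By \eqref{Eq_adjoint},
\[
b(z_ip,q)=\ip{a_i^+Hp,Hq}_W=(-1)^{|i||p|}\ip{Hp,a_i^-Hq}_W
=(-1)^{|i||p|}b(p,\partial_iq).
\]
By Lemma \ref{Lem_Fischer} and Corollary \ref{Cor_Fock}, $b$ is the Fock
product.
\end{proof}

\subsection{Hilbert superspaces}

\begin{Def}
Let $\mc H$ carry an even superhermitian form. A \textbf{fundamental symmetry}
is a parity-preserving linear map $S$ which preserves the form, satisfies
$S^2f=(-1)^{|f|}f$, and makes $(f,g)_S=\ip{f,Sg}$ a positive definite inner
product. If $\mc H$ is complete for such an inner product, it is a
\textbf{Hilbert superspace}. A \textbf{superunitary isomorphism} is a
parity-preserving linear homeomorphism which preserves the forms.
\end{Def}

The Fock product is even and superhermitian by Theorem \ref{Th_intertwining}.
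Define $S_F$ on $\ot F$ by
$S_F(z_{i_1}\cdots z_{i_r})=z^{i_r}\cdots z^{i_1}$. Write $z_\alpha$ for the
ordered monomial with exponents $\alpha\in\N^m\times\{0,1\}^{2n}$. From
$\partial_i(z^j)=\delta_{ij}$ we get
\[
(z_\alpha,z_{\alpha'})_{S_F}=\alpha!\,\delta_{\alpha\alpha'} .
\]
Now $z^i=z_i$ for even indices, and $z^i$ is $\pm z_{i+n}$ or $\pm z_{i-n}$ for
odd ones. So $S_F$ permutes the monomials up to sign, preserving the degree and
$\alpha!$. It is therefore unitary for $(\cdot\,,\cdot)_{S_F}$, and
\[
\ip{S_Fp,S_Fq}_F=(S_Fp,q)_{S_F}=(p,S_F^{-1}q)_{S_F}=\ip{p,q}_F .
\]
Raising an index twice multiplies by $(-1)^{|i|}$, so $S_F^2p=(-1)^{|p|}p$.
Thus $S_F$ is a fundamental symmetry, and both $S_F$ and the form extend
continuously to the completion. This completion is the Hilbert superspace
\[
\mc F(\C^{m|2n})=\mc F(\C^m)\otimes\Lambda ,
\]
where $\mc F(\C^m)$ is the classical space of entire functions
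$\sum c_\alpha z_\alpha$ with $\sum\alpha!\,|c_\alpha|^2<\infty$.

As in \cite{Cl}, let $\mc F(\mc O_\C)$ be the completion of
$(F_\lambda,\ip{\cdot\,,\cdot}_{\mc B})$ with respect to
$T_F=\psi_\C^{-1}S_F\psi_\C$. Let $L^2(\mc O_\R)$ be the completion of
$(W_\lambda,\ip{\cdot\,,\cdot}_{\mc O})$ with respect to
$T_W=\hSB{}^{-1}T_F\hSB$.

\begin{theorem}[Superunitary property]\label{Th_superunitary}
The following are superunitary isomorphisms of Hilbert superspaces, where
$L^2(\R^{m|2n})$ has its usual topology:
\begin{enumerate}
\item $\SB\colon L^2(\R^{m|2n})\to\mc F(\C^{m|2n})$,
\item $\psi_\C\colon\mc F(\mc O_\C)\to\mc F_\even(\C^{m|2n})$,
\item $\psi_\R\colon L^2(\mc O_\R)\to L^2_\even(\R^{m|2n})$,
\item $\hSB\colon L^2(\mc O_\R)\to\mc F(\mc O_\C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The kernel and the integral factor over the even and the odd variables. So
$\SB=\SB_0\otimes\SB_1$, where the factors are the transforms for $\R^{m|0}$
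and $\R^{0|2n}$. We apply Theorem \ref{Th_intertwining} to each.

The map $\SB_1$ is a bijection of the finite-dimensional space $\Lambda$. The
map $\SB_0$ is an isometry, for positive definite forms, from the span of the
Hermite functions onto the polynomials. Both spaces are dense, so it extends to
a unitary map $L^2(\R^m)\to\mc F(\C^m)$. The extension is still given by the
integral, since both depend continuously on $f$ when evaluated at a point.

Hence $\SB$ is a parity-preserving homeomorphism. It preserves the forms on the
dense subspace $\ot W$, and so everywhere. It follows that
$S_W=\SB^{-1}S_F\SB$ is a fundamental symmetry of $L^2(\R^{m|2n})$ which
induces the usual topology. This proves (1).

The closures of $\ot W_e$ and $\ot F_e$ are $L^2_\even(\R^{m|2n})$ and
$\mc F_\even(\C^{m|2n})$. They correspond under $\SB$ and are stable under
$S_W$ and $S_F$, so they are Hilbert superspaces. The maps
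\eqref{Eq_foldings} preserve the forms: $\psi_\R$ by definition, and $\psi_\C$
by \eqref{Eq_BF} and Corollary \ref{Cor_Fock}. They carry $T_W$ to $S_W$ and
$T_F$ to $S_F$, so they extend to the completions. This proves (2) and (3), and
(4) follows by composition.
\end{proof}

\section{Integration to the metaplectic Lie supergroup}\label{S_group}

\begin{Def}
A \textbf{superunitary representation} of $(G_0,\g)$ is a triple
$(\mc H,\pi_0,d\pi)$ with the following properties.
\begin{itemize}
\item[(a)] $\pi_0$ is a strongly continuous representation of $G_0$ by
superunitary automorphisms of the Hilbert superspace $\mc H$.
\item[(b)] $d\pi$ is a representation of $\g$ by skew-supersymmetric operators
on the space of smooth vectors of $\pi_0$. On $\g_{\bar0}$ it is the derivative
of $\pi_0$.
\item[(c)] $\pi_0(g)d\pi(X)\pi_0(g)^{-1}=d\pi(\Ad(g)X)$ for $g\in G_0$ and
$X\in\g_{\bar1}$.
\end{itemize}
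\end{Def}

\subsection{The two factors}
The operators $\xi(V_{\bar0})$ act on the first factor of
$\mc S(\R^m)\otimes\Lambda$, and the operators $\xi(V_{\bar1})$ on the second.
For the first factor we use the classical representation of Shale and Weil.

\begin{theorem}[{\cite[Chapter 4]{Fo}, \cite[Chapter VIII]{BW}}]
\label{Th_classical}
There is a strongly continuous unitary representation $\mu$ of $\Mp(2m,\R)$ on
$L^2(\R^m)$ which commutes with $x\mapsto-x$ and whose space of smooth vectors
is $\mc S(\R^m)$. On this space its derivative is given by
\eqref{Eq_quadratic}, and $\mu(g)\xi(v)\mu(g)^{-1}=\xi(gv)$ for
$v\in V_{\bar0}$.
\end{theorem}

For the second factor, the operators $\exp(-\imath\pi/4)\xi(v)$,
$v\in V_{\bar1}$, make $\Lambda$ a module over the Clifford algebra with
relations $vw+wv=2\Omega(v,w)$. The group $\Spin^\circ(2n,2n)$ lies in the even
part of this algebra and acts on $V_{\bar1}$ by conjugation. Let $s$ be the
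resulting representation on $\Lambda$. It preserves parity, and
$s(h)\xi(v)s(h)^{-1}=\xi(hv)$.

The element $\frac14(vw-wv)$ of the spin Lie algebra has commutator $U(v,w)u$
with $u\in V_{\bar1}$, and it acts on $\Lambda$ by
$\frac1{4\imath}(\xi(v)\xi(w)-\xi(w)\xi(v))$. So the derivative of $s$ is also
given by \eqref{Eq_quadratic}. By Lemma \ref{Lem_skew} for $m=0$, and since the
group is connected, $s$ preserves the form on $\Lambda$.

\subsection{The four representations}

\begin{theorem}\label{Th_SUR}
The following are superunitary representations of $\Mp(2m|2n,2n)$:
\begin{enumerate}
\item $(L^2(\R^{m|2n}),\ot\pi_0,\dpi)$, where $\ot\pi_0=\mu\otimes s$,
\item $(\mc F(\C^{m|2n}),\ot\rho_0,\drho)$, where
$\ot\rho_0=\SB\circ\ot\pi_0\circ\SB^{-1}$,
\item $(L^2(\mc O_\R),\pi_0,\pil)$, where
$\pi_0=\psi_\R^{-1}\circ\ot\pi_0\circ\psi_\R$,
\item $(\mc F(\mc O_\C),\rho_0,\rol)$, where
$\rho_0=\psi_\C^{-1}\circ\ot\rho_0\circ\psi_\C$.
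\end{enumerate}
In (3) and (4), the action of $\g$ is extended from $W_\lambda$ and $F_\lambda$
to the smooth vectors by means of the folding isomorphisms.
\end{theorem}

\begin{proof}
Consider (1). The form $\ip{\cdot\,,\cdot}_W$ is the tensor product of the forms
on the two factors, and $\Lambda$ is finite-dimensional. So (a) holds, and the
space of smooth vectors is $\mc S(\R^m)\otimes\Lambda=\mc S$. The derivative of
$\ot\pi_0$ is $\dpi$ on both summands of $\g_{\bar0}$, so Lemmas
\ref{Lem_Cayley} and \ref{Lem_skew} give (b). Each of $\mu$ and $s$ commutes
with the operators on the other factor. Hence
\[
\ot\pi_0(g)\xi(v)\ot\pi_0(g)^{-1}=\xi(gv)\qquad(g\in G_0,\ v\in V).
\]
Inserting this in \eqref{Eq_quadratic} gives (c), since
$\Ad(g)U(v,w)=U(gv,gw)$.

Both $\ot\pi_0$ and $\dpi$ commute with $x\mapsto-x$, so they restrict to a
superunitary representation on $L^2_\even(\R^{m|2n})$. Properties (a)--(c) are
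preserved by superunitary isomorphisms. Theorem \ref{Th_superunitary} therefore
yields superunitary representations on the spaces in (2)--(4). By Theorem
\ref{Th_intertwining} and \eqref{Eq_foldings}, $\g$ acts in them by $\drho$,
$\pil$ and $\rol$.
\end{proof}

\begin{Rem}
In \cite{Cl} the group action in (1) is written as
$\mathbb F^+\mu_0(\mathbb F^+)^{-1}$. We check that this is $\mu\otimes s$.
Here $\mathbb F^+$ is the Fourier transform with kernel a multiple of
$\exp(\imath\,x\bullet y)$. The representation $\mu_0$ is the product of the
metaplectic and spin representations attached to the operators
$U_*(e_{\ul i})=\partial_i$ and $U_*(e_{\ot i})=\frac{\imath}{2}x_i$; its
derivative is \eqref{Eq_quadratic} with $2U_*$ in place of $\xi$. Since
$\mathbb F^+\partial_i=-\imath x_i\mathbb F^+$ and
$\mathbb F^+x_i=-\imath\partial_i\mathbb F^+$, we have
$\mathbb F^+\circ2U_*(v)=\xi(v)\circ\mathbb F^+$. The two group actions thus
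have the same smooth vectors $\mc S$ and the same derivative. They coincide
because $G_0$ is connected.
\end{Rem}

\end{document}
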